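\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
{\Large\bf Graded Coulomb Gas Models: The Interaction Profile of Banded Random Matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kumar, Pandey and Puri proposed, on numerical grounds, that banded random matrices (BRM) of bandwidth $b$ and dimension $N$ are described by a finite-range Coulomb gas (FRCG) of range $b^2/N$. We prove that a sharp cut-off gives the wrong long-range statistics, and we determine what must replace it. In a graded Coulomb gas, $k$-th neighbors repel logarithmically with a weight $w_k$. We establish a central limit theorem for these gases, for all $\beta>0$ and uniformly in the weights. We then construct an explicit positive profile $f$, with $f(0)=1$ and $f(u)\sim cu^{-1/2}$ at infinity. For periodic BRM with $N^{1/2+\epsilon}\le b\le N^{1-\epsilon}$, at energy $E$, the gas with $w_k=f(k/d)$ and $d=(4-E^2)b^2/3N$ has the same limiting fluctuations of the smoothed level density on all mesoscopic scales. This profile is unique. The new gas passes from Poisson to Wigner-Dyson statistics as $d$ increases, and its number variance grows as $\sqrt{r/d}$.
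\end{abstract}

\section{Introduction}\label{s1}

Banded random matrices (BRM) are a standard model of quantum localization. Their level statistics crosses over from the Poisson to the Wigner-Dyson form as $b^2/N$ grows, where $b$ is the bandwidth and $N$ the dimension \cite{cmi,fm}. At the Wigner-Dyson end, the joint probability density (jpd) of the levels is that of Dyson's Coulomb gas. Kumar, Pandey and Puri \cite{kpp,pkp} proposed a jpd for the whole crossover. It is the finite-range Coulomb gas (FRCG), in which a level repels only $d$ neighbors on each side (see also \cite{bgs}). Their numerical results suggested $d=b^2/N$ for all fluctuation measures. They left for future work the study of interactions which decay gradually.

The crossover itself has since been established. Wigner-Dyson statistics holds for $b^2\ge N^{1+\epsilon}$ \cite{yy,er}, and Poisson statistics holds for a Gaussian block model when $b^2\log N\ll N$ \cite{fz}. For complex block matrices with $b^2\asymp N$, Ghosal and Remy \cite{gr} constructed the limiting point process through stochastic differential equations. These works do not supply a jpd for the levels. On scales of many spacings, BRM obey the Altshuler-Shklovskii (AS) formula \cite{as}, proved for sufficiently wide windows by Erd\H{o}s and Knowles \cite{ek}. The idea of inferring a level interaction from that formula is due to Jalabert, Pichard and Beenakker \cite{jpb}. Their argument is heuristic, and their interaction depends on the energy difference alone.

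In this paper we prove a correspondence between BRM and a Coulomb gas. We give the repulsion between $k$-th neighbors a weight $w_k$, and call the resulting gas \emph{graded}. The weights which describe BRM at energy $E\in(-2,2)$ are
\begin{equation}\label{profile}
w_k=f(k/d),\qquad d=\frac{(4-E^2)\,b^2}{3N},\qquad
f(u)=\int_0^\infty\Big(\frac{t}{\vartheta(t)}\Big)''\cos(ut)\,dt ,
\end{equation}
where $\vartheta(t)=\sum_{n\in\mathbb Z}e^{-\pi n^2t}$. Our main result, Theorem~\ref{t3}, says that this gas reproduces the mesoscopic fluctuations of periodic BRM below, at and above the Thouless scale. It also says that no other profile does so, which rules out the FRCG for every choice of range.

The main tool is a central limit theorem for general graded gases. Earlier theorems of this kind treat one fixed interaction, such as the logarithmic gas \cite{leb,llw} or the Riesz gas \cite{bou}. We follow \cite{llw,bou} in using Stein's method, and \cite{bou} in applying the Brascamp-Lieb inequality to the spacings.

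The paper is arranged as follows. In Sec.~\ref{s2}, we define graded gases and derive two inequalities from convexity. In Sec.~\ref{s3}, we prove the central limit theorem. In Sec.~\ref{s4}, we show that $f$ is positive. In Sec.~\ref{s5}, we study the usual fluctuation measures of the new gas. In Sec.~\ref{s6}, we make the comparison with BRM. Sec.~\ref{s7} contains a summary and the limitations of our results.

\section{Graded Coulomb Gas Models}\label{s2}

Consider $N$ particles on a circle of length $N$, labeled so that $x_j<x_{j+1}$ and $x_{j+N}=x_j+N$. Put $s_j=x_{j+1}-x_j$ and $X_{j,k}=x_{j+k}-x_j$. We take $x_0$ uniform on $[0,N)$ and independent of the spacings. For $\beta>0$ and bounded weights $w_k\ge0$, the jpd of the spacings is
\begin{equation}\label{jpd}
P_w=C\,\delta\Big(\sum_{j=1}^N s_j-N\Big)e^{-\beta W},\qquad
W=\sum_{k\ge1}w_k\sum_{j=1}^N\Phi\Big(\frac{X_{j,k}}{k}\Big),
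\end{equation}
with $\Phi(t)=t-1-\log t\ge0$. The series converges because $|X_{j,k}-k|\le N$. Since $\sum_jX_{j,k}=kN$, only the logarithms contribute to $W$. We note three special cases.\\
(i) $w\equiv0$ gives independent uniform points.\\
(ii) $w\equiv1$ gives the circular $\beta$-ensemble, by Euler's product for the sine.\\
(iii) $w_k=1$ for $k\le[d]$, $w_{[d]+1}=d-[d]$, and $w_k=0$ otherwise, gives the FRCG of real range $d$ of \cite{kpp}.

We call the weights \emph{admissible} if, for a fixed constant $K$,
\[
K^{-1}\le w_1\le K,\qquad w_k\le Kw_m\quad(k\ge m).
\]
Implied constants in $\lesssim$ and $\asymp$ may depend on $\beta$, $K$ and the test function in use, but never on $N$. Angular brackets denote ensemble averages.

For $r>0$ and $\theta\in\mathbb R$, define the pressure on scale $r$ and the stiffness by
\begin{equation}\label{QA}
Q(r)=1+\beta\sum_{k\le r}w_k,\qquad
A(\theta)=\theta^2+\beta\sum_{k\ge1}w_k\frac{2(1-\cos k\theta)}{k^2}.
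\end{equation}
For admissible weights and $0<r\le r'$,
\begin{equation}\label{Qprop}
w_k\lesssim\frac{Q(k)}k,\qquad Q(r)\le Q(r')\lesssim\frac{r'}rQ(r),\qquad A(\theta)\asymp\theta^2Q(1/|\theta|).
\end{equation}
The first relation follows by summing $w_k\le Kw_m$ over $m\le k$, and it implies the second. The third follows by splitting the series at $k=1/|\theta|$.

The potential $W$ is convex in the spacings. Hence $X_{j,k}$ is positive and log-concave, with mean $k$. Let $\sigma_k^2$ be its variance. A positive log-concave variable is dominated in the convex order by the exponential variable with the same mean \cite{bp}. Its centered moments are controlled by its variance \cite{bor}. Thus
\begin{equation}\label{lc}
\av{X_{j,k}^2}\le2k^2,\qquad \av{|X_{j,k}-k|^p}\le C_p\sigma_k^p,\qquad \av{\Phi(X_{j,k}/k)}\le C\sigma_k^2/k^2 .
\end{equation}
For the last bound, put $Z=X_{j,k}/k$. On $Z\ge1/2$ we have $\Phi(Z)\le2(Z-1)^2$. On $Z<1/2$ we use Cauchy-Schwarz, with $\av{\Phi(Z)^2}\le C$ from the convex order and $\Pr(Z<1/2)\le16\av{(Z-1)^4}$.

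\begin{lemma}\label{l1}
For admissible weights,
\begin{equation}\label{res}
\sigma_n^2\le\frac1N\sum_\theta\frac{2(1-\cos n\theta)}{\tilde A(\theta)},\qquad
\tilde A(\theta)=\beta\sum_kw_k\frac{2(1-\cos k\theta)}{k^2+\sigma_k^2},
\end{equation}
where $\theta$ runs over the nonzero multiples of $2\pi/N$ in $(-\pi,\pi]$. Consequently,
\begin{equation}\label{sig}
\sigma_n^2\lesssim n,\qquad \sigma_n^2\lesssim n\log(1+n)/Q(n).
\end{equation}
\end{lemma}

\begin{proof}
On $N$-periodic displacements $v$, the Hessian of $\beta W$ is $\mathcal H(v)=\beta\sum_{j,k}w_k(v_{j+k}-v_j)^2/X_{j,k}^2$. The Brascamp-Lieb inequality \cite{bl} gives $\sigma_n^2\le\av{\sup_v(v_n-v_0)^2/\mathcal H(v)}$.

Let $c_k=\beta w_k/(k^2+\sigma_k^2)$. Let $u$ be a deterministic periodic solution of
\[
\sum_{j,k}c_k(u_{j+k}-u_j)(v_{j+k}-v_j)=v_n-v_0\quad\text{for all }v.
\]
By Cauchy-Schwarz, the supremum is at most $\sum c_k^2(u_{j+k}-u_j)^2X_{j,k}^2/\beta w_k$, summed over terms with $w_k>0$. This has mean $\sum c_k(u_{j+k}-u_j)^2=u_n-u_0$. Fourier transformation gives (\ref{res}).

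By (\ref{lc}), $\tilde A(\theta)\gtrsim\theta^2Q(1/|\theta|)$ for $|\theta|\le\pi$. Using only $Q\ge1$ gives the first bound in (\ref{sig}). For the second, (\ref{Qprop}) bounds the summand by $Cn^2/Q(n)$ for $|\theta|\le1/n$, and by $Cn/(|\theta|Q(n))$ otherwise.
\end{proof}

The next inequality is a case of the transport inequality for log-concave measures \cite{ce}. A related convexity was used for the logarithmic gas in \cite{ehl}. We write $\mathcal D$ for relative entropy.

\begin{lemma}\label{l2}
If $\mathcal D(P'|P_w)<\infty$, there is a coupling of $s\sim P_w$ and $s'\sim P'$ with
\[
\beta\sum_{j,k}w_k\av{\Phi(X'_{j,k}/X_{j,k})}\le\mathcal D(P'|P_w).
\]
\end{lemma}

\begin{proof}
Take the optimal quadratic coupling, and let $P^\tau$ be the law of $s^\tau=(1-\tau)s+\tau s'$. The integral $\int P^\tau\log P^\tau$ is convex in $\tau$ \cite{mc}. Together with $\mathcal D(P^\tau|P_w)\ge0=\mathcal D(P^0|P_w)$, this gives
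\[
\mathcal D(P'|P_w)\ge\beta\av{W(s')-W(s)-\tau^{-1}[W(s^\tau)-W(s)]}.
\]
As $\tau\downarrow0$, the averaged quantity is nonnegative and increases to $\sum w_k\Phi(X'_{j,k}/X_{j,k})$.
\end{proof}

\section{Long-Range Fluctuations for Arbitrary Weights}\label{s3}

Let $\varphi\not\equiv0$ be real and smooth. We assume that $\varphi$, all its derivatives, $x\varphi'$ and $x\varphi''$ are integrable, and write $\hat\varphi(t)=\int\varphi(x)e^{-itx}dx$. Put $\varphi_L(x)=\sum_{q\in\mathbb Z}\varphi((x+qN)/L)$ and
\begin{equation}\label{FV}
F=\sum_{j=1}^N\varphi_L(x_j)-\int_0^N\varphi_L,\qquad
V=\frac LN\sum_{0\ne t\in(2\pi L/N)\mathbb Z}\frac{t^2|\hat\varphi(t)|^2}{L\,A(t/L)} .
\end{equation}

\begin{theorem}\label{t1}
Let $\beta>0$ and let the weights be admissible. There is $C=C(\beta,K,\varphi)$ such that, for $1\le L\le N/C$, we have $V\asymp L/Q(L)$, and the Wasserstein-1 distance between $F/\sqrt V$ and a standard Gaussian is at most $CL^{-1/3}$.
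\end{theorem}

\begin{proof}
By (\ref{Qprop}),
\begin{equation}\label{dom}
\min(1,|t|)\frac L{Q(L)}\lesssim\frac{t^2}{L\,A(t/L)}\lesssim(1+|t|)\frac L{Q(L)},
\end{equation}
which gives the size of $V$. Below, norms of periodic functions are taken over one period.

\emph{Step 1: An exact identity.} Let $\psi$ be smooth and $N$-periodic, and put $D(x,y)=(\psi(y)-\psi(x))/(y-x)$. Moving all particles along the flow of $\psi$ preserves their order. Differentiating this change of variables gives, for any $C^1$ function $Y$ of the configuration,
\begin{equation}\label{ward}
\av{Y\Lambda}=-\Big\langle\sum_j\psi(x_j)\partial_jY\Big\rangle,\qquad
\Lambda=\sum_j\psi'(x_j)+\beta\sum_kw_k\sum_jD(x_j,x_{j+k}).
\end{equation}
At fixed $N$ the last inner sum is $O(k^{-2})$, since $\sum_j[\psi(x_{j+k})-\psi(x_j)]=0$. Thus $\Lambda$ is bounded.

\emph{Step 2: Reduction to one-body terms.} Fix $k$. The function
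\[
\gamma'(y)=(\partial_yD)(y-k,y)=[\psi'(y)-D(y-k,y)]/k
\]
has mean zero, so it has a periodic primitive $\gamma$. Put $\alpha(x)=D(x,x+k)-\gamma(x+k)$ and $g_k=\alpha+\gamma$. Then $g_k$ has mean zero, and
\begin{equation}\label{gk}
g_k'(x)=[\psi(x+k)+\psi(x-k)-2\psi(x)]/k^2 .
\end{equation}
Define $\Delta_k(x,\delta)=D(x,x+k+\delta)-\alpha(x)-\gamma(x+k+\delta)$ for $\delta>-k$. Then
\[
\sum_jD(x_j,x_{j+k})=\sum_jg_k(x_j)+\sum_j\Delta_k(x_j,X_{j,k}-k).
\]
We claim that
\begin{equation}\label{Delta}
\|\Delta_k(\cdot,\delta)\|_1\le12\,\delta^2\min\big(\|\psi'''\|_1,\;k^{-2}\|\psi'\|_1\big).
\end{equation}
Indeed, $\Delta_k(x,0)=0$ and $\partial_\delta\Delta_k=-\int_x^{x+\delta}(\partial_x\partial_yD)(x',x+k+\delta)\,dx'$. Moreover,
\[
\partial_x\partial_yD=\int_0^1t(1-t)\psi'''(x+t(y-x))\,dt=\frac{\psi'(x)+\psi'(y)-2D}{(y-x)^2}.
\]
The first form gives the first bound in (\ref{Delta}). Since $\|D(\cdot,\cdot+r)\|_1\le\|\psi'\|_1$ for all $r$, the second form gives the second bound for $|\delta|\le k/2$. For $|\delta|>k/2$, write
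\[
\Delta_k=D(x,x+k+\delta)-D(x,x+k)-\int_{x+k}^{x+k+\delta}\gamma' .
\]
Its norm is at most $(2+2|\delta|/k)\|\psi'\|_1$, which proves the claim.

Now choose $\psi$ with Fourier coefficients $i\theta L\hat\varphi(L\theta)/A(\theta)$ for $\theta\neq0$, and with $\psi(0)=0$. By (\ref{gk}), the function $\psi'+\beta\sum w_kg_k$ has derivative $-\varphi_L'$ and mean zero. Therefore
\begin{equation}\label{LFR}
\Lambda=-F+R,\qquad R=\beta\sum_{j,k}w_k\Delta_k(x_j,X_{j,k}-k),\qquad \int_0^N\psi\varphi_L'=V .
\end{equation}
Each $x_j$ is uniform modulo $N$ and independent of the spacings. Also $w_k\sigma_k^2\lesssim\log(1+k)$, by (\ref{Qprop}) and (\ref{sig}). Thus the linear functional $R=R[\psi]$ obeys, for every smooth periodic $\psi$,
\begin{equation}\label{Rb}
\av{|R[\psi]|}\lesssim\sum_k\log(1+k)\min\big(\|\psi'''\|_1,\;k^{-2}\|\psi'\|_1\big).
\end{equation}

\emph{Step 3: The remainder.} Let $\chi$ be smooth and supported in $1/2\le|t|\le2$. We first show that the Fourier multiplier $\chi(r\theta)/A(\theta)$ has norm $O(r^2/Q(r))$ on $L^1$.

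We use the standard splitting of a L\'evy exponent into small and large jumps. Write $A=A_r+B_r$, where $B_r$ contains the terms $k>r$ of (\ref{QA}). For $\tau>0$, $e^{-\tau B_r}$ is the characteristic function of a compound Poisson law, so it has norm at most one. Put $q=Q(r)/r^2$. On the support of $\chi$ we have $A_r(t/r)\ge q/6$ and $|\partial_tA_r(t/r)|\le4q$. The $L^1$ norm of a kernel is bounded by a constant times the $H^1$ norm of its Fourier transform. Hence $\chi(r\theta)e^{-\tau A_r(\theta)}$ has norm at most $C(1+\tau q)e^{-\tau q/6}$. Integration over $\tau$ gives $C/q$, as asserted.

Choose an even $\chi$ with $\sum_{r\in2^{\mathbb Z}}\chi(r\theta)=1$ for $\theta\ne0$, and let $\psi_r$ be the corresponding pieces of $\psi$. Apply the multiplier bound to $\varphi_L$ and to its fourth derivative, absorbing powers of $r\theta$ into $\chi$. This yields
\[
\|\psi_r'\|_1+r^2\|\psi_r'''\|_1\lesssim\frac L{Q(r)}\min(1,r^4/L^4).
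\]
By (\ref{Rb}), $\av{|R[\psi_r]|}$ is at most a constant times this quantity times $\log(2+r)/(1+r)$. We sum over $r$, using $Q(r)\ge Q(L)$ for $r\ge L$ and $Q(r)\gtrsim rQ(L)/L$ for $r<L$. The result is
\begin{equation}\label{Rfin}
\av{|R|}\lesssim\log(2L)/Q(L).
\end{equation}

\emph{Step 4: Conclusion.} By (\ref{dom}), $\|\psi'\|_\infty\lesssim1/Q(L)$, and hence $|\psi(x)|\lesssim|x|/Q(L)$. So $u=\psi\varphi_L'$ satisfies $\|u\|_1\lesssim V$ and $\|u'\|_1\lesssim V/L$. For any integer $\ell\ge1$,
\[
\sum_ju(x_j)-\int_0^Nu=\sum_j\Big[u(x_j)\Big(1-\frac{X_{j,\ell}}\ell\Big)-\frac1\ell\int_{x_j}^{x_{j+\ell}}(u(y)-u(x_j))\,dy\Big].
\]
The mean modulus of the right side is at most $\|u\|_1\sigma_\ell/\ell+\ell\|u'\|_1$. With $\ell=\lceil L^{2/3}\rceil$, this is $O(VL^{-1/3})$.

Let $Z=F/\sqrt V$, and let $\omega\in C^1$ satisfy $|\omega|\le2$ and $|\omega'|\le1$. Equations (\ref{ward}) and (\ref{LFR}), with $Y=\omega(Z)$, give
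\[
|\av{Z\omega(Z)-\omega'(Z)}|\le\frac1V\Big\langle\Big|\sum_ju(x_j)-V\Big|\Big\rangle+\frac{2\av{|R|}}{\sqrt V}\lesssim L^{-1/3}.
\]
By Stein's lemma \cite{cgs}, the supremum of the left side over $\omega$ bounds the Wasserstein distance.
\end{proof}

\section{The Band Profile}\label{s4}

Theorem~\ref{t1} needs nonnegative weights. For the profile (\ref{profile}) this is not evident, because the function being transformed changes sign. Put $h(t)=t/\vartheta(t)$. Jacobi's identity $\vartheta(t)=t^{-1/2}\vartheta(1/t)$ shows that $h(0)=h'(0)=0$. Also $h'(\infty)=1$ and $\int(1+t^2)|h''|<\infty$.

\begin{lemma}\label{l3}
The function $f$ is continuous and strictly positive on $[0,\infty)$. It satisfies $f(u)=1+O(u^2)$, and $\sqrt u\,f(u)\to\frac34\sqrt{\pi/2}$ as $u\to\infty$. Moreover,
\begin{equation}\label{inv}
\int_0^\infty f(u)\frac{2(1-\cos ut)}{u^2}\,du=\pi h(t),\qquad t\ge0 .
\end{equation}
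\end{lemma}

\begin{proof}
Continuity and the behavior at zero follow from the properties of $h$ just listed. Equation (\ref{inv}) follows from Fubini's theorem and
\[
\int_0^\infty\cos(us)\,2(1-\cos ut)\,u^{-2}du=\pi(t-s)_+ .
\]

Write $1/\vartheta(t)=\sum_{n\ge0}c_ne^{-\pi nt}$ for $t\ge1$. The recursion $c_n=-2\sum_{m\ge1}c_{n-m^2}$ gives $c_0,\dots,c_4=1,-2,4,-8,14$. It also gives $|c_n|\le2.2^n$, since $2\sum_{m\ge1}2.2^{-m^2}<1$. We study $p(t)=\sqrt t\,h''(t)$ on two intervals.

For $t\le1$, put $y=\pi/t$. Jacobi's identity gives
\[
p(t)=\sum_{n\ge0}c_n\big(\tfrac34+ny+n^2y^2\big)e^{-ny},\qquad tp'(t)=\sum_{n\ge1}c_n\,l(ny),
\]
where $l(y)=y(y^2-y-\frac14)e^{-y}$. For $y\ge\pi$, $l$ is positive, and $l(ny)/l(y)$ is decreasing for each $n\ge2$. At $y=\pi$,
\[
2l(\pi)>1.75,\quad 4l(2\pi)<1.55,\quad14l(4\pi)<0.09,\quad\sum_{n\ge5}2.2^nl(n\pi)<0.04 .
\]
Hence $p$ decreases on $(0,1]$. The series also gives $p(0)=3/4$ and $p(1/5)>0.74$.

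For $t\ge1$,
\[
p(t)=\sum_{n\ge1}c_n\sqrt{\pi n}\,\kappa(\pi nt),\qquad\kappa(y)=\sqrt y\,(y-2)e^{-y}.
\]
On $y\ge\pi$, $\kappa$ rises to a maximum below $0.0876$ at $y=(7+\sqrt{33})/4$, and then decreases to zero. The total increase on $[1,\infty)$ of the term $n=1$ is therefore below $0.311$. It is zero for $n=2,4$, below $0.046$ for $n=3$, and below $0.003$ for all $n\ge5$ together. Thus $J=\int_0^\infty(p')_+\le0.36$.

Let $\mathcal C(z)=\int_0^zy^{-1/2}\cos y\,dy$ be the Fresnel integral. Integration by parts gives
\[
\sqrt u\,f(u)=-\int_0^\infty p'(t)\,\mathcal C(ut)\,dt .
\]
The limit as $u\to\infty$ follows from $\mathcal C(\infty)=\sqrt{\pi/2}$. The local maxima of $\mathcal C$ decrease and its local minima increase. The first ones are $\mathcal C(\pi/2)=1.954\ldots$ and $\mathcal C(3\pi/2)=0.804\ldots$, and $\mathcal C(1/5)>0.89$. So $0\le\mathcal C<1.96$, and $\mathcal C(z)>0.8$ for $z\ge1/5$. For $u\ge1$ we obtain
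\[
\sqrt u\,f(u)\ge0.8\,[p(1/5)+J]-1.96J\ge0.592-1.16J>0.17 .
\]

For $u\le1$, write $f(u)=1-\int h''(t)(1-\cos ut)\,dt$. On $(0,1]$ we have $h''\le\frac34t^{-1/2}$, so this interval contributes at most $0.15$ to the integral. The series for $t\ge1$ gives
\[
\int_1^\infty(h'')_+\le\sum_{n\ge2,\ n\ne3}|c_n|(\pi n-1)e^{-\pi n}<0.05 .
\]
Hence $f(u)\ge0.75$.
\end{proof}

We call the gas with $w_k=f(k/d)$ the \emph{band gas}. By Lemma~\ref{l3}, $f(u)\asymp(1+u)^{-1/2}$. For $d\ge d_0>0$ the weights are therefore admissible, with $K$ depending only on $d_0$. For $r\ge1$, we have $Q(r)\asymp\min(r,\sqrt{dr})$. Define
\begin{equation}\label{Vl}
V_\lambda(\varphi)=\frac1{2\beta\pi^2}\int_{\mathbb R}|t|\,\vartheta(\lambda|t|)\,|\hat\varphi(t)|^2dt\asymp1+\lambda^{-1/2}.
\end{equation}

\begin{lemma}\label{l4}
For the band gas, uniformly in $d\ge d_0$,
\begin{equation}\label{Aas}
A(\theta)=(1+o(1))\,\beta\pi|\theta|/\vartheta(d|\theta|)\qquad(\theta\to0).
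\end{equation}
If $L\to\infty$ and $L/N\to0$, then $F/\sqrt{V_{d/L}(\varphi)}$ converges in law to a standard Gaussian.
\end{lemma}

\begin{proof}
Let $\theta>0$ and $t=d\theta$. The quantity $(A(\theta)-\theta^2)/\beta\theta$ is a Riemann sum, of mesh $\theta$, for
\[
\int_0^\infty f(v/t)\,2(1-\cos v)\,v^{-2}dv=\pi/\vartheta(t),
\]
where we used (\ref{inv}). The functions $v\mapsto\vartheta(t)f(v/t)$, $t>0$, are bounded by $C(1+v^{-1/2})$. They are equicontinuous on compact subsets of $(0,\infty)$, by the limits in Lemma~\ref{l3}. The relative error thus tends to zero uniformly in $t$. Since also $\theta\vartheta(d\theta)\to0$, we obtain (\ref{Aas}).

Next, pass to a subsequence on which $d/L$ converges in $[0,\infty]$. Dominated convergence in (\ref{FV}), with the bound (\ref{dom}), gives $V/V_{d/L}(\varphi)\to1$. Theorem~\ref{t1} completes the proof.
\end{proof}

\section{Fluctuation Measures for the Band Gas}\label{s5}

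We now turn to the spacing distributions, the spacing variance and the number variance. The last of these, $\Sigma^2(r)$, is the variance of the number of particles in an interval of length $r$.

\begin{theorem}\label{t2}
For every $\beta>0$, the band gas has the following properties.\\
(a) For $d\ge1$ and all $N$, its spacings can be coupled to the spacings $s_j'$ of the circular $\beta$-ensemble so that $\av{|s_j-s_j'|}\le C\sqrt{\log(2d)/d}$ for every $j$.\\
(b) As $d\to0$ and $N\to\infty$, any fixed number of consecutive spacings converge in law to independent unit exponentials.\\
(c) For $d\ge d_0$ and $s\ge2$, $\Pr(s_1\ge s)\le\exp[-c\min(s^2,\sqrt d\,s^{3/2})]$.\\
(d) For fixed $d$, as $r\to\infty$ through the integers with $r/N\to0$,
\begin{equation}\label{nv}
\Sigma^2(r)\sim\sigma_r^2\sim\frac1\beta\Big(\frac2\pi\Big)^{3/2}\sqrt{\frac rd}\,.
\end{equation}
\end{theorem}

\begin{proof}
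(a) Let $P'$ be the circular ensemble. Partition functions cancel in $\mathcal D(P'|P_w)+\mathcal D(P_w|P')$. By (\ref{lc}) and (\ref{sig}), applied to both gases, this sum is at most
\[
CN\sum_k|w_k-1|\,\frac{(1+\sqrt{k/d})\log(1+k)}{k^2}\lesssim\frac{N\log(2d)}d,
\]
where we used $|w_k-1|\lesssim\min(1,k^2/d^2)$. Keep the terms $k=1$ in Lemma~\ref{l2}, and average the coupling over cyclic shifts. This gives $\av{\Phi(s_j'/s_j)}\lesssim\log(2d)/d$. Now use $(t-1)^2\le2\max(1,t)\Phi(t)$, Cauchy-Schwarz and (\ref{lc}).

(b) Let $P_0$ be the gas with $w\equiv0$, for which $\sigma_k^2\le k$. Since $W\ge0$, Jensen's inequality and (\ref{lc}) give
\[
\mathcal D(P_w|P_0)\le\beta\av W_0\lesssim N\sum_kw_k/k\lesssim N\sqrt d .
\]
Multiply all spacings by $\Gamma/N$, where $\Gamma$ is an independent Gamma variable of shape $N$. This preserves relative entropy and turns $P_0$ into a product of exponentials. By superadditivity and cyclic symmetry, $n$ consecutive rescaled spacings have relative entropy $O(n\sqrt d)$. The claim follows from Pinsker's inequality and $\Gamma/N\to1$.

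(c) We may assume $s<N$. Apply Lemma~\ref{l2} with $P'$ equal to $P_w$ conditioned on $s_1\ge s$. For each $k\le s$, there are $k$ sums $X'_{j,k}$ which contain $s_1'$, and each is at least $s$. The function $X\mapsto\Phi(\max(1,s/X))$ is convex. Hence, by Jensen's inequality,
\[
-\log\Pr(s_1\ge s)\ge\beta\sum_{k\le s}kw_k\Phi(s/k)\gtrsim s\sum_{k\le s/2}w_k\asymp sQ(s).
\]

(d) Denote the right side of (\ref{nv}) by $v(r)$. Since $\sigma_k^2\lesssim k$ and $\sum w_k/k<\infty$, we have $\tilde A=A+O(\theta^2)$. Thus $\tilde A(\theta)\sim\beta\pi\sqrt d\,|\theta|^{3/2}$, uniformly in $N$. Insert this in (\ref{res}) and use $\int_0^\infty(1-\cos t)t^{-3/2}dt=\sqrt{2\pi}$. We obtain $\sigma_n^2\lesssim\sqrt n$ for all $n$, and $\sigma_r^2\le(1+o(1))v(r)$.

Next let $\varphi$ be the indicator of $[0,1]$ convolved with a Gaussian density, and take $L=r$. Distinct Fourier modes of the particle density are uncorrelated, by rotation invariance. Therefore $\Sigma^2(r)\ge\Var F$. Lemma~\ref{l4} and Fatou's lemma give $\Var F\ge(1-o(1))V_{d/r}(\varphi)$. Letting the Gaussian shrink after $r\to\infty$, we find $\Sigma^2(r)\ge(1-o(1))v(r)$.

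It remains to prove $\Sigma^2(r)=\sigma_r^2+o(\sqrt r)$. Put $\delta_n=X_{0,n}-n$. The mean number of pairs in the interval is $\sum_{n\ge1}\av{(r-X_{0,n})_+}$. Since $\av{\delta_n}=0$, this gives
\[
\Sigma^2(r)=2\sum_{m=0}^{r-1}\av{(\delta_{r-m}-m)_+}+2\sum_{m\ge1}\av{(-\delta_{r+m}-m)_+}.
\]
Replace $\delta_{r\pm m}$ by $\delta_r$, and extend the first sum to all $m\ge0$. The right side then becomes $\av{\delta_r^2+O(1+|\delta_r|)}$. For $m\le r^{0.3}$, each replacement costs at most $\sigma_m\lesssim\sqrt m$, for a total of $O(r^{0.45})$. For $m>r^{0.3}$, each old and new term is $O((r+m)^{9/2}m^{-17})=O(m^{-2})$, by (\ref{lc}) with $p=18$.
\end{proof}

We make two observations.\\
(i) Parts (a) and (b) give the transition from Poisson to Wigner-Dyson statistics as $d$ increases.\\
(ii) Part (d) is the AS law for a wire. The exponent $3/2$ in (c) is the one associated heuristically with such a variance in \cite{akl}.

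\section{Spectral Fluctuations for BRM and Comparison with Coulomb Gas Models}\label{s6}

Let $H$ be an $N\times N$ real symmetric ($\beta=1$) or complex hermitian ($\beta=2$) matrix. Its entries are centered Gaussians, independent up to symmetry. Their variances are $S_{ij}=1/(2b+1)$ when the periodic distance of $i$ and $j$ is at most $b$, and zero otherwise. For $\beta=2$, $\langle H_{ij}^2\rangle=0$ when $i\ne j$.

Fix $E\in(-2,2)$, and let $\rho=\sqrt{4-E^2}/2\pi$. We unfold the eigenvalues by $x_j=N\rho(\lambda_j-E)$, and let $F^{\rm BRM}$ be $\sum_j\varphi(x_j/L)$ minus its mean. We smooth the level density with Lorentzians:
\begin{equation}\label{lor}
\varphi(x)=\sum_{\mu}a_\mu\,{\rm Im}\frac1{x-\zeta_\mu}\not\equiv0,\qquad a_\mu\in\mathbb R,\quad{\rm Im}\,\zeta_\mu>0 .
\end{equation}
The sum is finite and arbitrary, so these test functions determine the joint laws of the smoothed density.

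\begin{theorem}\label{t3}
Let $\beta\in\{1,2\}$, $\epsilon>0$ and $N^{1/2+\epsilon}\le b\le N^{1-\epsilon}$. Put $d=(4-E^2)b^2/3N$, and let $N\to\infty$.\\
(a) For every $\varphi$ in (\ref{lor}) and every $L\in[N^\epsilon,N^{1-\epsilon}]$, both $F^{\rm BRM}$ and the statistic $F$ of the band gas, divided by $\sqrt{V_{d/L}(\varphi)}$, converge in law to a standard Gaussian.\\
(b) Suppose that graded gases with admissible weights $w^{(N)}$ have the same limits as $F^{\rm BRM}$ for $L=d$ and all $\varphi$ in (\ref{lor}). Then $w^{(N)}_{\lceil ud\rceil}\to f(u)$ in the weak-$*$ topology of $L^\infty(0,\infty)$.\\
(c) For every sequence of ranges $d'_N\ge1$, the FRCG violates the hypothesis of (b).
\end{theorem}

In this regime $d\to\infty$, so both ensembles also have Wigner-Dyson local statistics. This follows from Theorem~\ref{t2}(a) for the gas, and from \cite{er} for BRM.

\subsection{Proof of the correspondence}

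For the gas, part (a) is Lemma~\ref{l4}. For BRM it is the AS formula, for which we claim no novelty. We derive the form we need by the characteristic-function method \cite{lp}.

Let $G(z)=(H-z)^{-1}$, and let $m(z)$ be the Stieltjes transform of the semicircle. Put $\eta=L/N\rho$, $M=\min(N\eta,b\sqrt\eta)$ and $\xi=m(z)m(z')$. We use the one- and two-resolvent local laws of Erd\H{o}s and Riabov \cite{er}. Suppose that $b^2\ge N^{1+c}$, that $z,z'$ have real parts in a compact subset of $(-2,2)$, and that $|{\rm Im}\,z|\asymp|{\rm Im}\,z'|\asymp\eta\in[N^{-1+c},1]$ for some $c>0$. Then, uniformly in $i$,
\begin{gather}
|G_{ii}-m|\prec M^{-1/2},\qquad\Big|\sum_jS_{ij}(G_{jj}-m)\Big|\prec M^{-1},\label{ll1}\\
\Big|\sum_jG_{ij}(z)S_{ij}G_{ji}(z')-\Big(\frac{\xi S}{1-\xi S}\Big)_{ii}\Big|\prec M^{-3/2}.\label{ll2}
\end{gather}
Here $\prec$ means $\le$ up to any positive power of $N$, with failure probability smaller than every power of $N$. The resolvents are polynomially bounded, so these estimates also hold inside averages.

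Write $V_*=V_{d/L}(\varphi)\asymp N\eta/M$. The statistic $F^{\rm BRM}$ is the centered version of $\sum_\nu\gamma_\nu\Tr G(z_\nu)$. Here $z_\nu$ runs over $E+\eta\zeta_\mu$ and $E+\eta\bar\zeta_\mu$, with coefficients $\gamma_\nu=\eta a_\mu/2i$ and $-\eta a_\mu/2i$ respectively. For fixed real $\tau$, let $Y=\exp(i\tau F^{\rm BRM}/\sqrt{V_*})$ and $Y^\circ=Y-\av Y$.

Gaussian integration by parts in the identity $z\Tr G+N=\Tr HG$ gives, with $\beta'=2/\beta-1$,
\begin{align}
z\av{Y^\circ\Tr G}={}&-\Big\langle Y^\circ\sum_{i,j}S_{ij}G_{ii}G_{jj}\Big\rangle-\beta'\Big\langle Y^\circ\sum_{i\ne j}S_{ij}G_{ij}G_{ji}\Big\rangle\nonumber\\
&-\frac{i\tau}{\sqrt{V_*}}\sum_\nu\gamma_\nu\av{Y\,\partial_{z'}T(z,z_\nu)},\label{ibp}
\end{align}
where
\[
T(z,z')=\sum_{i,j}S_{ij}(1+\beta'1_{i\ne j})G_{ji}(z)G_{ij}(z').
\]
By (\ref{ll1}), (\ref{ll2}) and $M\lesssim b$, the following statements hold with error $\prec NM^{-3/2}$.\\
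(i) The first sum in (\ref{ibp}) equals $2m\Tr G-Nm^2$.\\
(ii) The second sum is deterministic.\\
(iii) $T=(2/\beta)\Tr[\xi S(1-\xi S)^{-1}]-\beta'\xi N/(2b+1)$.

By Cauchy's formula, (iii) can be differentiated in $z'$ at the cost of a factor $1/\eta$ in the error. We solve (\ref{ibp}) for $\av{Y^\circ\Tr G}$, using $z+2m=-m/m'$, and sum over $z=z_\nu$ with coefficients $\gamma_\nu$. The result is
\begin{equation}\label{ode}
\frac{d\av Y}{d\tau}=-\frac\tau{V_*}\sum_{\nu,\nu'}\gamma_\nu\gamma_{\nu'}C(z_\nu,z_{\nu'})\av Y+o(1),
\end{equation}
uniformly for bounded $\tau$, with
\[
C(z,z')=\frac2\beta\,m'(z)m'(z')\Tr\frac S{(1-\xi S)^2}.
\]
Indeed, the error is $\prec\sqrt{V_*/M}+\eta^{3/2}$. This is a negative power of $N$, because $V_*/M\asymp1/L+1/d$.

Let us evaluate $C$. The eigenvalues of $S$ are
\[
\hat S(p)=\frac{\sin((2b+1)p/2)}{(2b+1)\sin(p/2)}\in[-\tfrac12,1],\qquad p=\frac{2\pi n}N\in(-\pi,\pi].
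\]
They satisfy $\sum_p|\hat S|\lesssim(N/b)\log b$ and $1-\hat S\asymp\min(1,b^2p^2)$, with $1-\hat S\sim b^2p^2/6$ as $bp\to0$. Note also that $V_*\gtrsim N\sqrt\eta/b$.

If $z$ and $z'$ lie in the same half-plane, then $|1-\xi\hat S|\gtrsim1$, and so $\eta^2C=o(V_*)$. Now let $z=E+\eta\zeta$ and $z'=E+\eta\bar\zeta'$, with $\zeta,\zeta'$ in the upper half-plane. Then
\[
1-\xi=-\frac{i\eta(\zeta-\bar\zeta')}{2\pi\rho}+O(\eta^2),\qquad m'(z)m'(z')=\frac{1+O(\eta)}{(2\pi\rho)^2}.
\]
The modes with $b^2p^2>\sqrt\eta$ contribute $O((N/b)(\eta^{-3/4}+\log b))$ to $C$, which is negligible. For the other modes, uniformly,
\[
\frac{2\pi\rho}\eta(1-\xi\hat S)=(1+o(1))\big[\pi n^2d/L-i(\zeta-\bar\zeta')\big].
\]
This step fixes the constant in $d$. Therefore
\begin{align*}
\eta^2C(z,z')&=\frac2\beta\sum_{n\in\mathbb Z}\big[\pi n^2d/L-i(\zeta-\bar\zeta')\big]^{-2}+o(V_*)\\
&=\frac2\beta\int_0^\infty t\,\vartheta(td/L)\,e^{it(\zeta-\bar\zeta')}dt+o(V_*).
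\end{align*}
For $t>0$, $\hat\varphi(t)=\pi\sum_\mu a_\mu e^{-it\bar\zeta_\mu}$. Comparison with (\ref{Vl}) shows that the double sum in (\ref{ode}) is $(1+o(1))V_*$. Hence $\av Y\to e^{-\tau^2/2}$, which proves (a).

\subsection{Uniqueness of the profile}

Under the hypothesis of (b), Theorem~\ref{t1} forces the quantity $V$ in (\ref{FV}), with $L=d$, to converge to $V_1(\varphi)$. In particular $Q(d)\asymp d$.

The step functions $w^{(N)}_{\lceil ud\rceil}$ are uniformly bounded. Let $\tilde f\ge0$ be any weak-$*$ limit point. Along the corresponding subsequence, locally uniformly in $t$,
\[
d\,A(t/d)\to A_\infty(t)=\beta\int_0^\infty\tilde f(u)\frac{2(1-\cos ut)}{u^2}\,du .
\]
By (\ref{dom}), we may pass to the limit in (\ref{FV}). Taking $\varphi={\rm Im}(x-iy)^{-1}$, we obtain
\[
\int_0^\infty e^{-2yt}\frac{t^2}{A_\infty(t)}\,dt=\int_0^\infty e^{-2yt}\,\frac{t\,\vartheta(t)}{\beta\pi}\,dt\qquad\text{for all }y>0 .
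\]
Uniqueness of Laplace transforms gives $A_\infty=\beta\pi h$. By (\ref{inv}) and the uniqueness of the L\'evy-Khintchine representation, $\tilde f=f$ almost everywhere. This proves (b).

For the FRCG, every limit point $\tilde f$ is the indicator of an interval, possibly empty or infinite. Since $f$ is positive and tends to zero, (c) follows. \hfill$\square$

\subsection{The regime $b^2\asymp N$}

The comparisons in \cite{kpp} use open bands with $b^2/N$ of order one. The FRCG fails there too, for an elementary reason. Consider a Gaussian band matrix with any boundary condition and entries of variance $O(1/b)$. Unfold it by the semicircle law, so that the unfolding map has Lipschitz constant $O(N)$. The Gaussian Poincar\'e inequality gives
\[
\Var F^{\rm BRM}\lesssim\frac Nb\Big(\frac NL\Big)^2,
\]
which is $o(L)$ for $N^{5/6}\ll L\ll N$. For an FRCG of any fixed range, $Q$ is bounded. Theorem~\ref{t1} and Fatou's lemma then give $\Var F\gtrsim L$.

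The band gas, in contrast, agrees with the known result in this regime. For periodic bands with entries of constant modulus, a single Lorentzian, and $\eta$ of order $b^{-a}$ with $0<a<1/3$, Erd\H{o}s and Knowles \cite{ek} proved a formula which reads, in our notation,
\[
\Var F^{\rm BRM}\sim\frac1{2\beta\pi^2}\sqrt{\frac Ld}\int_{\mathbb R}|t|^{1/2}|\hat\varphi(t)|^2dt .
\]
The right side is asymptotic to $V_{d/L}(\varphi)$, the variance of the Gaussian limit in Lemma~\ref{l4}.

\section{Summary and Discussion}\label{s7}

We have introduced graded Coulomb gases, which include the FRCG and the circular ensembles. Their long-range fluctuations are Gaussian for every $\beta>0$, with a variance given by the stiffness $A(\theta)$. Matching this stiffness to BRM singles out the profile $f$, which we proved to be positive. The resulting jpd has no adjustable parameter.

Our results confirm the scale $b^2/N$ identified in \cite{kpp}, but change the correspondence in two ways. First, the range depends on the energy through the factor $(4-E^2)/3$. Second, the interaction has a tail proportional to $(d/k)^{1/2}$, which replaces the linear growth of the variance by the square-root law (\ref{nv}).

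Some limitations should be stated. Theorem~\ref{t3} concerns periodic bands with $b\ge N^{1/2+\epsilon}$ and $\beta=1,2$. For $b^2\asymp N$, the comparison with BRM covers only windows of more than $N^{5/6}$ levels. We do not claim that, at fixed $d$, the band gas equals the critical process of \cite{gr} on the scale of one spacing. Nor do our results conflict with the FRCG being a good numerical fit over a few spacings. Finally, we have proved nothing about the deterministic kicked rotor, for which the analogous correspondence remains open.

\end{document}
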